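# A short proof of the quantization of time-like energy for wave maps into spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grinis proved that an asymptotically self-similar sequence of wave maps from $\mathbb R^{1+2}$ into a sphere decomposes, along suitable times, into solitons, an energy-dispersed wave at the light cone, and an error of vanishing energy. We give a short proof of the full theorem. On a good time slice, the gradient is the sum of a term small in $L^2$ and a term bounded in $W^{1,1}$. The coarea formula then shows that any energy left after subtracting solitons produces another soliton. No neck regions or bubble trees appear, and no Littlewood–Paley estimate is used.

## 1. Introduction

### Setting

Write $\partial=(\partial_t,\nabla)$. Let $B_r(a)\subset\mathbb R^2$ be the open disc, $B_r=B_r(0)$, and $\mathcal C=\{(t,x):|x|<t\}$. For an $\mathbb R^n$-valued map $u$ put
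$$e=\tfrac12|\partial u|^2,\qquad p_i=u_t\cdot\partial_iu,\qquad \ell=|\nabla u|^2-|u_t|^2,\qquad E(u;t,A)=\int_Ae(t,x)\,dx .$$

A *wave map* is a smooth map into $\mathbb S^{n-1}$ satisfying $u_{tt}-\Delta u=\ell u$. A *soliton* of velocity $v$, where $|v|<1$, is a wave map $\omega$ on $\mathbb R^{1+2}$ of finite energy $E(\omega)$ with $(\partial_t+v\cdot\nabla)\omega=0$. Nonconstant solitons have energy at least a constant $\epsilon_*=\epsilon_*(n)>0$; see Section 2.

We say that $u_\nu\to u$ *strongly* on an open set if, for each compact subset $K$ with time slices $K_t$,
$$\sup_t\int_{K_t}|u_\nu-u|^2+|\partial u_\nu-\partial u|^2\,dx\to0 .$$
This is local convergence in $C^0_tH^1_x\cap C^1_tL^2_x$.

Let $\phi_\nu$ be wave maps on $\{\varsigma_\nu\le t\le\varsigma_\nu^{-1},\ |x|\le t\}$, where $\varsigma_\nu\to0$. We may suppose $\varsigma_\nu<1/3$. Assume:

* **(H1)** $E(\phi_\nu;t,B_t)\le\mathcal E$ for all $t$ and $\nu$.
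* **(H2)** The flux $E(\phi_\nu;3,B_3)-E(\phi_\nu;1,B_1)$ tends to $0$.
* **(H3)** $(\partial_t+\frac xt\cdot\nabla)\phi_\nu\to0$ in $L^2_{\rm loc}(\mathcal C)$.
* **(H4)** $\liminf_\nu E(\phi_\nu;1,B_\gamma)>0$ for some $\gamma<1$.

These are weakened forms of the hypotheses (3.1)–(3.4) of Grinis [G]. They hold for the final rescaling of Sterbenz and Tataru [ST, §6.6], both at a finite-time singularity and when scattering fails.

**Theorem.** *After passing to a subsequence, there are nonconstant solitons $\omega_1,\dots,\omega_J$, with $1\le J\le\mathcal E/\epsilon_*$ and velocities $v_1,\dots,v_J$ (not necessarily distinct), such that the following holds whenever $0<10\delta\le1-\max_j|v_j|$.*

**(A) Concentration on rays.** *The maps $\phi_\nu$ converge strongly to a constant on $\mathcal C$ minus the rays $\{x=v_jt\}$. For each $i$, each $t>0$ and all sufficiently small $r>0$,*
$$E(\phi_\nu;t,B_r(v_it))\to\sum_{j:\,v_j=v_i}E(\omega_j)\ \ge\ \epsilon_* .$$

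**(B) Dispersion at the cone.** *For large $\nu$ and each $t_0\in[1+\delta,2-\delta]$, there is a wave map $\varpi=\varpi_{t_0,\nu}$ on $[t_0-\delta,t_0+\delta]\times\mathbb R^2$ which equals $\phi_\nu$ for $t-2\delta\le|x|\le t$. Uniformly in $t_0$ and $t$,*
$$E\big(\varpi;t,\mathbb R^2\setminus\{t-\eta\le|x|\le t\}\big)\to0\quad\text{for every }\eta>0,\tag{1}$$
$$\sup_{k\in\mathbb Z}2^{-k}\|P_k\partial\varpi(t)\|_{L^\infty}\to0,\tag{2}$$
*where $P_k$ are the spatial Littlewood–Paley projections.*

**(C) Decomposition.** *There are times $t_\nu\in[\frac54,\frac74]\subset[1+\delta,2-\delta]$, points $a^j_\nu$ with $|a^j_\nu|<t_\nu-5\delta$ for large $\nu$, and scales $\lambda^j_\nu\to0$, satisfying*
$$\frac{\lambda^i_\nu}{\lambda^j_\nu}+\frac{\lambda^j_\nu}{\lambda^i_\nu}+\frac{|a^i_\nu-a^j_\nu|^2}{\lambda^i_\nu\lambda^j_\nu}\to\infty\qquad(i\ne j),\tag{3}$$
*such that on $\{t_\nu\}\times B_{t_\nu}$*
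$$\phi_\nu=\sum_{j=1}^J\Big(\omega_j\Big(\frac{t-t_\nu}{\lambda^j_\nu},\frac{x-a^j_\nu}{\lambda^j_\nu}\Big)-\omega_j(\infty)\Big)+\varpi_{t_\nu,\nu}+o_{\dot H^1\times L^2}(1).\tag{4}$$
*Moreover, $\phi_\nu(t_\nu+\lambda^j_\nu t,\,a^j_\nu+\lambda^j_\nu x)\to\omega_j$ strongly on $\mathbb R^{1+2}$ minus at most $J-1$ lines of velocity $v_j$.*

This contains all three parts of [G, Theorem 1.2]. The number $\delta_0$ there is an admissible $\delta$, and any $\epsilon_s\in(0,\epsilon_*)$ serves as the concentration threshold.

### Previous work

Sterbenz and Tataru [ST] extracted one soliton from $\phi_\nu$, for any compact target. Grinis [G] proved the full decomposition for spheres, adapting the method of Lin and Rivière [LR] for stationary harmonic maps. As far as I know, his is the only existing proof. Duyckaerts, Jia, Kenig and Merle [DJKM] use it as an input.

Under equivariant symmetry, full soliton resolution is known [JL]. For stationary harmonic maps into general targets, the energy identity [NV] and the $W^{2,1}$ estimate [DWW, Li] are now known. Those proofs are long annular analyses and do not treat wave maps.

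### What is new

The contribution is the proof. The core of [G] consists of four steps:

1. a Besov-space compensation estimate (Proposition 2.7);
2. a second compensation estimate, for second-order time-like derivatives (Lemma 2.8);
3. a bubble-tree construction (Lemma 3.6);
4. a Besov decay estimate on necks (Lemma 3.8).

We replace the first by a short Hodge decomposition (Lemma 2). The other three are not needed. We subtract a maximal family of solitons and estimate the remainder by a single application of an elementary inequality (Lemma 3).

We also reverse the order of the argument. We obtain the decomposition first, on one time slice, and deduce every strong convergence statement from it by a transport identity. This removes the small-energy compactness theorem of [ST], and with it the wave-map function spaces and the stability theory. In part (B), a virial identity replaces the weighted energy estimates and the null-concentration lemma imported from [ST].

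No result of [G] or [ST] is used in the proof. Tao's small-energy regularity theorem enters once, to show that the smooth solution $\varpi$ exists.

Several ideas are borrowed. Using the Jacobian structure to get a $W^{2,1}$ bound, and then slicing, is due to [LR]. Splitting the gradient of a wave map into a small part and a better part, the maximal-function choice of time, and transport along the time-like field all occur in [G]. The construction of $\varpi$ by cutting and re-solving follows [ST, G], and the link between outgoing energy and small dispersion is from [ST]. Subtracting profiles is the method of [BC, Gé]; see [AT] for $BV$.

## 2. Standard facts

Besides textbook real analysis and uniqueness of smooth wave maps in light cones, we use three classical results.

**(T1) Jacobians** [CLMS, FS]. For $f_1,f_2\in C_c^\infty(\mathbb R^3)$,
$$\big\|\nabla^2\Delta^{-1}(\partial_\alpha f_1\,\partial_\beta f_2-\partial_\beta f_1\,\partial_\alpha f_2)\big\|_{L^1}\le C\|\nabla f_1\|_{L^2}\|\nabla f_2\|_{L^2}.$$
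Indeed, the Jacobian lies in the Hardy space $\mathcal H^1$, on which the Riesz transforms are bounded.

**(T2) Harmonic maps of planar domains.** An $H^1_{\rm loc}$ map $w$ into $\mathbb S^{n-1}$ with $\operatorname{div}(w^k\nabla w^l-w^l\nabla w^k)=0$ for all $k,l$ is a smooth harmonic map [H], and hence real-analytic [M]. A nonconstant finite-energy harmonic map on $\mathbb R^2$ has a limit at infinity, is conformal, and has energy at least $\epsilon_*(n)>0$ [SU].

**(T3) Small energy** [T]. Smooth wave map data on $\mathbb R^2$, constant outside a compact set and of sufficiently small energy, have a global smooth evolution.

After a rotation, a soliton is $w(\Gamma(x_1-|v|t),x_2)$, with $w$ harmonic and $\Gamma=(1-|v|^2)^{-1/2}$. By conformality its energy is $\Gamma$ times that of $w$. So it is at least $\epsilon_*$ unless the soliton is constant.

Wave maps satisfy the conservation laws
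$$\partial_te=\operatorname{div}p,\qquad \partial_tp_i=\sum_k\partial_k(\partial_iu\cdot\partial_ku)-\tfrac12\partial_i\ell .\tag{5}$$
In particular, the energy in $B_{t-\eta}$ is nondecreasing in $t$. Its derivative is the integral over the boundary circle of
$$\tfrac12|u_t+u_r|^2+\tfrac1{2r^2}|u_\theta|^2.\tag{6}$$

The one-forms $\Omega=\Omega^{kl}=u^k\,du^l-u^l\,du^k$ satisfy
$$\partial^\alpha\Omega_\alpha=0,\qquad du^l=\sum_ku^k\Omega^{kl}.\tag{7}$$
On $\mathcal C$ we also use the coordinates
$$(t,x)=\frac{\rho}{1-|z|^2}\,(1+|z|^2,\,2z),\qquad\rho>0,\quad z\in B_1 .$$
Here $\partial_\rho=\frac t\rho(\partial_t+\frac xt\cdot\nabla)$. The Minkowski metric is $-d\rho^2+H^2|dz|^2$, with $H=2\rho/(1-|z|^2)$. So the conservation law in (7) becomes
$$\partial_{z_1}\Omega_{z_1}+\partial_{z_2}\Omega_{z_2}=\partial_\rho(H^2\Omega_\rho).\tag{8}$$

Finally, we twice use a consequence of Taylor's formula.

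**(L)** If $f_\nu\to0$ uniformly and $f_\nu''$ is uniformly bounded, on intervals of fixed length, then $f'_\nu\to0$ uniformly.

## 3. Three lemmas

The first lemma treats the original scale and the soliton scales together. Let $(U,V)$ be either $(\mathcal C,\,x/t)$ or $(\mathbb R^{1+2},\,v)$, where $v$ is constant and $|v|<1$. Put $X=\partial_t+V\cdot\nabla$. Its integral curves are straight and time-like.

**Lemma 1 (limits and transport).** *Suppose that on each compact $K\subset U$, for large $\nu$, the wave maps $u_\nu$ are defined and satisfy $E(u_\nu;t,K_t)\le\mathcal E$ for all $t$. Suppose also that $Xu_\nu\to0$ in $L^2_{\rm loc}(U)$.*

*(a) Along a subsequence there is a map $u$ such that, for every $\psi\in C_c^\infty(U)$ and uniformly in $t$,*
$$\|\psi(u_\nu-u)(t)\|_{L^2}\to0,\qquad\int\psi\,\partial(u_\nu-u)\,dx\to0.\tag{9}$$
*In the first case $u$ is constant. In the second it is a soliton of velocity $v$, possibly constant.*

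*(b) Assume (9). Let $s_\nu\to s$ with $U_s\neq\emptyset$, and let $F\subset U_s$ be finite. If $\partial(u_\nu-u)(s_\nu)\to0$ in $L^2_{\rm loc}(U_s\setminus F)$, then $u_\nu\to u$ strongly off the integral curves of $X$ through $\{s\}\times F$.*

*Proof.* (a) By Rellich and Arzelà–Ascoli, a subsequence converges locally in $C^0_tL^2_x$, and weakly in $H^1_{\rm loc}$, to a sphere-valued map $u$. This map satisfies $Xu=0$ and has energy at most $\mathcal E$ on time slices. The forms $\Omega$ converge in distributions, so $u$ satisfies (7).

In the second case, apply (T2) in a Lorentz frame in which $u$ is independent of time. It shows that $u$ is a soliton.

In the first case $u=w(z)$, and $w$ is a smooth harmonic map on $B_1$ by (8) and (T2). We show that it is constant (compare [Le] and [ST, §4]). Write $z=se^{i\theta}$. At $t=1$ we have $r=2s/(1+s^2)$, so
$$\int_0^1\!\!\int_0^{2\pi}|w_s|^2\,\frac{s(1+s^2)}{1-s^2}\,d\theta\,ds=\int_{B_1}|u_r(1,x)|^2dx\le2\mathcal E .$$
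Integrating $\Delta w\cdot(z\cdot\nabla w)=0$ over $B_s$ gives Pohozaev's identity $\int|w_\theta|^2d\theta=s^2\int|w_s|^2d\theta$. Therefore $\int_{B_1}|\nabla w|^2(1-|z|)^{-1}dz<\infty$, and there are radii $s_m\uparrow1$ with $\int_{|z|=s_m}|\nabla w|^2\to0$.

In particular, $w\in H^1(B_1)$ has constant trace. Extend it to $\mathbb R^2$ by this constant. The extension satisfies the equation in (T2), because the boundary terms on $|z|=s_m$ tend to zero. It is therefore analytic, and hence constant.

It remains to prove the second limit in (9). For spatial derivatives, integrate by parts. For the time derivative, put $f_\nu(t)=\int\psi(u_\nu-u)\,dx$. Then $f_\nu\to0$ uniformly, and $f_\nu''$ is bounded by the equation and the energy bound. By (L), $f_\nu'\to0$ uniformly, which gives the claim.

(b) Consider the quadratic form in the gradient
$$q=e+V\cdot p=u_t\cdot Xu+\tfrac12\ell,\qquad(1-|V|)\,e\le q\le2e .$$
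We have $\partial_kV^i=\kappa\delta_{ik}$ and $\partial_tV=-\kappa V$, with $\kappa=1/t$ or $\kappa=0$. So (5) gives, for every wave map,
$$\partial_tq+\operatorname{div}(Vq)=\sum_i\partial_i\big[(\partial_iu+V^iu_t)\cdot Xu\big]-\kappa\,u_t\cdot Xu .$$

Take $0\le\chi\in C_c^\infty(U_s\setminus F)$ and extend it to $U$ by $X\chi=0$. The identity shows that $\int\chi q[u]\,dx$ is constant. By Cauchy–Schwarz, it also shows that $\int\chi q[u_\nu]\,dx$ varies by $o(1)$ on each compact time interval. By (9), uniformly on such an interval,
$$\int\chi\,q[u_\nu-u]\,dx=\int\chi\,q[u_\nu]\,dx-\int\chi\,q[u]\,dx+o(1).$$
The left side tends to zero at time $s_\nu$, and hence uniformly on the interval. We can arrange $\chi=1$ on any given compact set avoiding the curves. ∎

**Lemma 2 (splitting).** *Let $\zeta\in C_c^\infty(\mathcal C\cap\{\frac12<t<3\})$. Then $\zeta\,\partial\phi_\nu=A_\nu+W_\nu$, where $A_\nu$ and $W_\nu$ are smooth, supported in $\operatorname{supp}\zeta$, and satisfy*
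$$\|A_\nu\|_{L^2(\mathbb R^{3})}\to0,\qquad\|\partial W_\nu\|_{L^1(\mathbb R^{3})}=O(1).$$

*Proof.* In this proof $\nabla$, $\operatorname{div}$ and $\Delta$ are the *Euclidean* operators in the three variables $(\rho,z)$. We drop the index $\nu$.

Take $\chi\in C_c^\infty(\mathcal C\cap\{\frac12<t<3\})$ equal to $1$ on $\operatorname{supp}\zeta$, and put
$$f_1=\chi\phi^k,\qquad f_2=\chi\phi^l,\qquad\Theta=f_1\,df_2-f_2\,df_1=\chi^2\Omega^{kl}.$$
By (H1), $f_1$ and $f_2$ are bounded in $H^1$. By (H3), $\Theta_\rho\to0$ in $L^2$. By (8),
$$\operatorname{div}\Theta=\partial_\rho\big((1+H^2)\Theta_\rho\big)+h,$$
where $h$ collects the terms containing a derivative of $\chi$ and is bounded in $L^2$.

Now $\Delta\Theta_\beta=\partial_\beta\operatorname{div}\Theta+\sum_\alpha\partial_\alpha(\partial_\alpha\Theta_\beta-\partial_\beta\Theta_\alpha)$. Hence $\Theta=\Theta'+\Theta''$, where
$$\Theta'_\beta=\partial_\beta\partial_\rho\Delta^{-1}\big((1+H^2)\Theta_\rho\big),$$
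$$\Theta''_\beta=\partial_\beta\Delta^{-1}h+2\sum_\alpha\partial_\alpha\Delta^{-1}(\partial_\alpha f_1\,\partial_\beta f_2-\partial_\beta f_1\,\partial_\alpha f_2).$$
By Plancherel, $\Theta'\to0$ in $L^2$, so $\Theta''$ is bounded in $L^2$. By Plancherel and (T1), $\nabla\Theta''$ is bounded in $L^2+L^1$.

By (7),
$$\zeta\,d\phi^l=\zeta\sum_k\phi^k(\Theta')^{kl}+\zeta\sum_k\phi^k(\Theta'')^{kl}.$$
The first sum tends to zero in $L^2$. The second is bounded in $W^{1,1}$, since $|\phi|=1$ and both $\nabla\phi$ and $\Theta''$ are bounded in $L^2(\operatorname{supp}\zeta)$. Both properties survive the change back to the coordinates $(t,x)$. ∎

For a function $g$ on $\mathbb R^2$, define the Morrey norm
$$\|g\|_*=\sup_{a\in\mathbb R^2,\ \lambda>0}\ \frac1\lambda\int_{B_\lambda(a)}|g| .$$
The next lemma is the planar case of the trace inequality of Maz'ya and of Meyers and Ziemer [MZ].

**Lemma 3.** *If $W$ is smooth and compactly supported on $\mathbb R^2$, then*
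$$\int|W||g|\le\|\nabla W\|_{L^1}\|g\|_*.$$

*Proof.* By Sard's theorem, for almost every $s>0$ the set $\{|W|=s\}$ is a finite union of disjoint smooth Jordan curves. Their interiors cover $\{|W|>s\}$. The interior of a curve of length $L$ lies in a disc of radius $L$. Therefore
$$\int_{\{|W|>s\}}|g|\le\|g\|_*\cdot\operatorname{length}\{|W|=s\}.$$
Integrate in $s$ and use the coarea formula. ∎

## 4. The interior of the cone

In this section $X=\partial_t+\frac xt\cdot\nabla$. Pass to a subsequence along which $\phi_\nu$ satisfies (9), with a constant limit.

### Step 1. Choice of the times

For $m\ge1$, apply Lemma 2 with a cutoff $\zeta_m$ equal to $1$ on $\{1\le t\le2,\ |x|\le t-1/m\}$. Consider the continuous functions
$$\alpha_{m,\nu}(t)=\|A_{m,\nu}(t)\|_{L^2}^2+\|\zeta_mX\phi_\nu(t)\|_{L^2}^2,\qquad\beta_{m,\nu}(t)=\|\nabla W_{m,\nu}(t)\|_{L^1}.$$
For fixed $m$ we have $\int\alpha_{m,\nu}\,dt\to0$ and $\int\beta_{m,\nu}\,dt=O(1)$.

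By the Hardy–Littlewood inequality, outside a set of times of measure at most $2^{-m-2}$, the maximal function of each is at most $C2^m$ times its integral. These exceptional sets have total measure at most $\frac14$. Choose $t_\nu\in[\frac54,\frac74]$ outside all of them, and pass to a subsequence with $t_\nu\to\bar t$.

Let $g_\nu=\partial\phi_\nu(t_\nu)$ on $B_{t_\nu}$, extended by zero, so that $\|g_\nu\|_{L^2}^2\le2\mathcal E$. Our choice gives the following two properties.

**(G1)** For each $\zeta\in C_c^\infty(B_{\bar t})$ and large $\nu$, we have $\zeta g_\nu=A_\nu+W_\nu$, where $W_\nu$ is smooth and supported in $\operatorname{supp}\zeta$, and
$$\|A_\nu\|_{L^2(\mathbb R^2)}\to0,\qquad\|W_\nu\|_{L^2(\mathbb R^2)}+\|\nabla W_\nu\|_{L^1(\mathbb R^2)}=O(1).$$
To see this, multiply the splitting for one large $m$ by $\zeta$.

**(G2)** For each compact $K\subset B_{\bar t}$ and each positive sequence $\tau_\nu\to0$,
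$$\frac1{\tau_\nu}\int_{|t-t_\nu|<\tau_\nu}\int_K|X\phi_\nu|^2\,dx\,dt\to0 .$$

By (G1) and Rellich's theorem, $g_\nu$ is precompact in $L^1_{\rm loc}(B_{\bar t})$. So (9) gives
$$g_\nu\to0\quad\text{in }L^1_{\rm loc}(B_{\bar t}).\tag{10}$$

### Step 2. Every blow-up limit is a soliton

A *frame* $D$ is a sequence of operators
$$D_\nu g=\lambda_\nu\,g(a_\nu+\lambda_\nu\,\cdot\,),\qquad0<\lambda_\nu\to0,\quad a_\nu\to a\in B_{\bar t}.$$
These operators preserve both $\|g\|_{L^2}$ and $\|\nabla g\|_{L^1}$.

Given a frame, put $u_\nu(t,x)=\phi_\nu(t_\nu+\lambda_\nu t,\,a_\nu+\lambda_\nu x)$ and $v=a/\bar t$. Within distance $O(\lambda_\nu)$ of $(t_\nu,a_\nu)$ we have $x/t=v+o(1)$. Hence (G2) and (H1) give $(\partial_t+v\cdot\nabla)u_\nu\to0$ in $L^2_{\rm loc}(\mathbb R^{1+2})$.

By Lemma 1, along a subsequence $u_\nu$ satisfies (9) with limit a soliton $\omega$ of velocity $v$. We then say that the frame *carries* $\omega$. In that case
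$$D_\nu g_\nu\to\partial\omega(0)\quad\text{in }L^1_{\rm loc}(\mathbb R^2).\tag{11}$$
Indeed, (9) identifies the weak limit. Compactness follows from Rellich's theorem and (G1), with $\zeta=1$ near $a$.

Call two frames $D,D'$ *orthogonal* if their parameters satisfy (3). Then for every $G\in L^2$:

**(O)** Every subsequence has a further subsequence along which $D'_\nu D_\nu^{-1}G\to0$ in $L^2_{\rm loc}$ away from at most one point. In particular, $D'_\nu D_\nu^{-1}G\to0$ in $L^1_{\rm loc}(\mathbb R^2)$ and weakly in $L^2$.

To check this, put $\mu_\nu=\lambda_\nu/\lambda'_\nu$ and $c_\nu=(a_\nu-a'_\nu)/\lambda'_\nu$. The $L^2$ norm in question on a compact set $K$ equals the norm of $G$ on $(K-c_\nu)/\mu_\nu$. By (3), along a subsequence one of three cases holds.

* If $\mu_\nu\to\infty$, the measure of this set tends to zero.
* If $\mu_\nu$ is bounded and $|c_\nu|\to\infty$, the set escapes to infinity.
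* If $\mu_\nu\to0$ and $c_\nu\to c$, it escapes to infinity provided $c\notin K$.

### Step 3. A maximal family of solitons leaves no energy

Suppose that, along some subsequence, pairwise orthogonal frames $D^1,\dots,D^J$ carry nonconstant solitons $\omega_1,\dots,\omega_J$. We allow $J=0$. Put
$$Q^j_\nu=(D^j_\nu)^{-1}\partial\omega_j(0),\qquad R_\nu=g_\nu-\sum_{j=1}^JQ^j_\nu .$$
By (11) and (O), $D^j_\nu R_\nu\to0$ in $L^1_{\rm loc}$, and hence weakly in $L^2$. So $Q^1_\nu,\dots,Q^J_\nu,R_\nu$ are asymptotically orthogonal in $L^2$, and
$$J\epsilon_*\le\sum_jE(\omega_j)\le\mathcal E .$$
Fix a subsequence and a family of frames for which $J$ is **as large as possible**.

**Claim.** $R_\nu\to0$ in $L^2_{\rm loc}(B_{\bar t})$.

*Proof.* Let $0\le\zeta\in C_c^\infty(B_{\bar t})$ and $K=\operatorname{supp}\zeta$. We first show that
$$\|1_KR_\nu\|_*\to0.\tag{12}$$
Otherwise, along a subsequence, there are discs with
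$$\frac1{\lambda_\nu}\int_{K\cap B_{\lambda_\nu}(a_\nu)}|R_\nu|\ge c>0 .$$
We have $R_\nu\to0$ in $L^1(K)$, by (10) and because each $Q^j_\nu$ concentrates at a point. Hence $\lambda_\nu\to0$, and we may assume $a_\nu\to a\in K$. This defines a frame $D$ with $\int_{B_1}|D_\nu R_\nu|\ge c$.

Suppose $D$ is not orthogonal to some $D^j$. Along a subsequence, $D_\nu$ and $D_\nu^j$ then differ by a dilation and a translation with parameters in a compact set. This contradicts $D^j_\nu R_\nu\to0$ in $L^1_{\rm loc}$.

So $D$ is orthogonal to every $D^j$, and (O) gives $\liminf\int_{B_1}|D_\nu g_\nu|\ge c$. By (11), along a subsequence $D$ carries a nonconstant soliton. This contradicts the maximality of $J$ and proves (12).

Next, $\int\zeta\,Q^j_\nu\cdot R_\nu\to0$, because $D^j_\nu(\zeta Q^j_\nu)$ converges strongly in $L^2$ while $D^j_\nu R_\nu\rightharpoonup0$. Therefore (G1), Lemma 3 and (12) give
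$$\int\zeta|R_\nu|^2=\int\zeta g_\nu\cdot R_\nu+o(1)\le\|A_\nu\|_{L^2}\|R_\nu\|_{L^2}+\|\nabla W_\nu\|_{L^1}\|1_KR_\nu\|_*+o(1)\to0 .\qquad∎$$

### Step 4. Proof of (A)

We have $a^j_\nu\to v_j\bar t$. By the Claim, $g_\nu\to0$ in $L^2_{\rm loc}(B_{\bar t}\setminus\{v_1\bar t,\dots,v_J\bar t\})$. Lemma 1(b) gives strong convergence to a constant off the rays. Now (H4) forces $J\ge1$.

Let $\chi=\chi_0(x/t)$, where $\chi_0\in C_c^\infty(B_1)$ equals $1$ near $v_i$ and vanishes near the velocities different from $v_i$. By (5) and the convergence just proved,
$$\frac d{dt}\int\chi\,e[\phi_\nu]\,dx=\int(\chi_t\,e-\nabla\chi\cdot p)\,dx\to0$$
locally uniformly in $t>0$. At $t=t_\nu$, the Claim and (O) give $\int\chi e\,dx\to\sum_{j:v_j=v_i}E(\omega_j)$. The same limit therefore holds at every time. Since the energy vanishes locally off the rays, (A) follows.

### Step 5. Convergence to each soliton

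For each $j$,
$$D^j_\nu g_\nu-\partial\omega_j(0)=D^j_\nu R_\nu+\sum_{i\ne j}D^j_\nu Q^i_\nu .$$
By the Claim and (O), along a subsequence the right side tends to zero in $L^2_{\rm loc}$ away from at most $J-1$ points. Lemma 1(b), with $s_\nu=0$, gives the last assertion of (C).

Also, $|v_j|\bar t\le\bar t-10\delta$, so $|a^j_\nu|<t_\nu-5\delta$ for large $\nu$. It remains to prove (B) and (4).

## 5. The wave at the light cone

We need an elementary extension lemma.

**Lemma 4.** *Let smooth wave map data $(u_0,u_1)$ be given on one side of the circle $|x|=r_0$, up to and including the circle. Suppose that $\int_0^{2\pi}|\partial_\theta u_0(r_0,\theta)|^2d\theta\le\sigma$, with $\sigma>0$ sufficiently small. Then the data extend smoothly to the other side, with energy $O(\sigma)$ there. On that side they equal a constant $(c,0)$ outside $r_0/2<|x|<2r_0$.*

*Proof.* Scale to $r_0=1$, and extend $u_0,u_1$ slightly across the circle as smooth $\mathbb R^n$-valued maps. Let $c$ be a value of $u_0$ on the circle. Choose a smooth function $h(r)$ with $0\le h'\le1$, such that $h(r)=r$ on the given side and $h'=0$ on the new side when $|r-1|\ge\varepsilon$. Let $\chi\in C_c^\infty(\frac12,2)$ equal $1$ near $1$. On the new side put
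$$Y=c+\chi(r)\big(u_0(h(r),\theta)-c\big).$$
If $\varepsilon$ is small enough, depending on the data, then $|Y-c|^2\le C\sigma$ and $\int(|\nabla Y|^2+|h'u_1|^2)\le C\sigma$ on that side. Take $Y/|Y|$ as the position and the tangential projection of $h'u_1$ as the velocity. ∎

In what follows, every $o(1)$ is uniform in $t_0$ and $t$.

### Construction of $\varpi$ and proof of (1)

For $t\ge1$ the rays lie in $|x|\le t-10\delta$. So (A) gives, for each $\eta>0$,
$$\sup_{1\le t\le3}E(\phi_\nu;t,\{t-9\delta\le|x|\le t-\eta\})\to0.\tag{13}$$

By (H2) and (6), there is a time $T\in[t_0+\delta,t_0+2\delta]$ such that $\int|\partial_\theta\phi_\nu(T)|^2d\theta=o(1)$ on the circle $|x|=T$. By (13), the same holds on a circle $|x|=b$ with
$$b\in[t_0-7\delta,\,t_0-6\delta]\subset[T-9\delta,\,T-7\delta].$$
Keep the data of $\phi_\nu$ at time $T$ on $b\le|x|\le T$, and extend them across both circles by Lemma 4. The added energy is $o(1)$. Let $\varpi$ be the backward smooth evolution of these data.

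Consider any $t\in[t_0-\delta,T]$ down to which $\varpi$ exists. By finite speed of propagation, $\varpi(t)$ is constant for $|x|\ge5$, and it equals $\phi_\nu(t)$ for $b+T-t\le|x|\le t$. This region contains the shell $t-2\delta\le|x|\le t$. By (6) and (13),
$$E(\varpi;t,B_{t-\eta})\le E(\varpi;T,B_{T-\eta})=o(1).$$
The energy outside $B_t$ equals the energy outside $B_T$ at time $T$, plus the flux of $\phi_\nu$ between times $t$ and $T$. This is $o(1)$ by (H2). Thus (1) holds for as long as $\varpi$ exists.

To see that $\varpi$ exists down to $t_0-\delta$, fix a small $\epsilon_1=\epsilon_1(n)>0$. For large $\nu$, the energy outside the shell is less than $\epsilon_1/2$. In the shell, $\varpi$ is the smooth map $\phi_\nu$. So there is $r_1=r_1(\nu)>0$, independent of $t$, such that every disc of radius $2r_1$ has energy less than $\epsilon_1$.

Each such disc contains a concentric circle of radius at least $r_1$ on which $\int|\partial_\theta\varpi|^2d\theta\le C\epsilon_1$. By Lemma 4 and (T3), the data inside that circle extend to a global smooth solution. By uniqueness in cones, these solutions patch together and continue $\varpi$ for a time $r_1/2$. Finitely many such steps reach $t_0-\delta$.

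### Proof of (2)

We first show that $\varpi$ is outgoing. Let
$$F(t)=\int(t^2-|x|^2)\,e[\varpi]\,dx .$$
The energy of $\varpi$ is bounded and supported in $|x|\le5$. So (1) gives $\int\big|t^2-|x|^2\big|\,e\,dx=o(1)$, and in particular $F=o(1)$. By (5),
$$F'=2\int(te+x\cdot p)\,dx,\qquad F''=\int\ell\,dx=O(1).$$
By (L), $F'=o(1)$. Consequently
$$\int|t\nabla\varpi+x\,\varpi_t|^2dx=tF'-\int(t^2-|x|^2)|\varpi_t|^2dx=o(1).\tag{14}$$

The operator $P_k$ is convolution with $4^k\Psi(2^k\cdot)$ for a fixed Schwartz function $\Psi$. Suppose (2) fails. Then along a subsequence there are choices of $t_0$, times $s_\nu$, points $y_\nu$ and scales $\mu_\nu=2^{-k_\nu}$ such that
$$G_\nu=\mu_\nu\,(\partial\varpi)(s_\nu,\,y_\nu+\mu_\nu\,\cdot\,)\rightharpoonup G=(G_0,G_1,G_2)\ne0\quad\text{in }L^2(\mathbb R^2).$$

By (1) and Cauchy–Schwarz, $\mu_\nu\|G_\nu\|_{L^1}=\|\partial\varpi(s_\nu)\|_{L^1}\to0$. Since $G\neq0$, this forces $\mu_\nu\to0$. Then (1) forces $|y_\nu|-s_\nu\to0$. So we may assume $y_\nu/s_\nu\to\xi$, with $|\xi|=1$.

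Now (14) gives $G_i=-\xi_iG_0$ for $i=1,2$. The pair $(G_1,G_2)$ is a weak limit of gradients, so it is curl-free. Hence
$$(\xi_2\partial_1-\xi_1\partial_2)G_0=0 .$$
An $L^2(\mathbb R^2)$ function that is constant in one direction vanishes. Thus $G=0$, a contradiction. This proves (B).

### Proof of (4)

At time $t_\nu$, the space-time gradient of the error in (4) is
$$R_\nu-\partial\varpi_{t_\nu,\nu}(t_\nu).$$
On $B_{t_\nu-2\delta}$ both terms tend to zero in $L^2$, by the Claim and (1). On the rest of $B_{t_\nu}$ we have $\varpi_{t_\nu,\nu}=\phi_\nu$, so the expression equals $-\sum_jQ^j_\nu$. This tends to zero in $L^2$ there, because $\lambda^j_\nu\to0$ and $|a^j_\nu|<t_\nu-5\delta$. The theorem is proved. ∎
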